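\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\title{On the equations of two families of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbb{P}}
\def\ra{\rightarrow}

\begin{document}

\begin{abstract}
Manivel proved that a generic linear section of $G(2,n+3)$ of codimension $n+2$ is
projectively equivalent to the zero locus of a section of the twisted quotient bundle
on $G(2,n+2)$. We obtain this by squaring one bivector: the two varieties have the same
equations. The proof needs neither smoothness nor genericity, and shows that every smooth
member of either family belongs to the other one. This answers a question of Manivel.
\end{abstract}

\maketitle

\section{Introduction}

Many Fano manifolds can be constructed as zero loci of sections of homogeneous bundles on
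Grassmannians, and different bundles sometimes produce the same manifolds. In K\"uchle's
list of fourfolds of index one \cite{Ku95}, the types (b3) and (b7) have equal discrete
invariants, which led Kuznetsov to ask whether they are deformation equivalent
\cite[Question 1.1]{Kuz15}. Manivel settled this by proving, in every dimension $n$, that a
generic linear section $X$ of $G(2,n+3)$ of codimension $n+2$ is projectively equivalent to
the zero locus $Y$ of a section of $Q(1)$ on $G(2,n+2)$ \cite[Theorem 3.1]{Ma15}.

Manivel writes the linear space that cuts out $X$ as a graph, and projects from a point of
$\PP^{n+2}$. Using an adapted basis for each line parametrized by $X$, he checks that the
projection is defined on $X$, sends it into $Y$ and is injective. He then computes the inverse
map, and finds that it is linear. Inoue, Ito and Miura \cite{IIM} later described other zero
loci as linear sections; their method, as we recall it, also uses a graph, and goes through an
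auxiliary projective bundle. The projection between the two Grassmannians is resolved by a
blow-up in \cite[Lemma 2.2]{DFT}, and a projection and its inverse are used for a symplectic
analogue in \cite[Section 3]{Fr26}.

The purpose of this note is to show that no study of the projection is necessary. We keep
Manivel's graph, and substitute it into the classical Pl\"ucker equation $q\wedge q=0$. What
comes out is the system of equations of $Y$. This single identity replaces all the
verifications above, and identifies $X$ and $Y$ as schemes (Theorem \ref{main}). A dimension
count then removes the genericity hypothesis (Corollary \ref{all}), which answers the question
at the end of \cite{Ma15}. We know of no earlier reference for this proof or for this answer.

\section{Two families and their equations}

Let $V$ and $W$ be complex vector spaces of dimensions $n+2$ and $n+3$, with $n\ge 2$.
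Intersections and zero loci are taken as schemes. We use the textbook fact that for any vector
space $E$, the ideal of $G(2,E)\subset\PP(\wedge^2E)$ is generated by the Pl\"ucker quadrics,
that is, by the coordinates of $q\wedge q\in\wedge^4E$ (see \cite[\S 9.1]{Fu97}).

\subsection{Sections by linear spaces}

Let $H\subset\wedge^2W^*$ have dimension $n+2$, and let $L\subset\wedge^2W$ be its annihilator.
The linear section $X=G(2,W)\cap\PP(L)$ is defined in $\PP(L)$ by
\begin{equation}\label{eqX}
q\wedge q=0.
\end{equation}
The first family consists of those $X$ that are smooth of dimension $n$.

\subsection{Sections of the bundle $Q(1)$}

Let $U$ and $Q$ be the tautological and quotient bundles on $G(2,V)$. A linear map
$\omega:\wedge^2V\ra V$ induces a morphism $\wedge^2U\ra Q$, hence a section of $Q(1)$, whose
zero locus we call $Y_\omega$. All sections arise in this way, because $H^0(Q(1))$ is an
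irreducible $GL(V)$-module by the Borel--Weil theorem. The second family consists of those
$Y_\omega$ that are smooth of dimension $n$.

For $p=a\wedge b\neq 0$, the map $c\mapsto p\wedge c$ from $V$ to $\wedge^3V$ has kernel
$\langle a,b\rangle$. So the wedge product makes $\wedge^2U\otimes Q$ a subbundle of the trivial
bundle with fiber $\wedge^3V$, and our section has the same zero scheme as $p\wedge\omega(p)$.
Thus $Y_\omega$ is defined in $\PP(\wedge^2V)$ by
\begin{equation}\label{eqY}
p\wedge p=0,\qquad p\wedge\omega(p)=0.
\end{equation}

\section{And why they agree}

Write $W=V\oplus\langle v\rangle$, so that $\wedge^2W=\wedge^2V\oplus (V\wedge v)$. Both the
codimension of $L$ and the dimension of $V\wedge v$ are equal to $n+2$. Assume that
\begin{equation}\label{transverse}
L\cap (V\wedge v)=0,
\end{equation}
as is the case for generic $H$. Then $L$ is the graph of a unique linear map
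$\omega:\wedge^2V\ra V$, in the sense that
$$\Gamma:\wedge^2V\longrightarrow L,\qquad \Gamma(p)=p+\omega(p)\wedge v,$$
is an isomorphism. Conversely, every $\omega$ defines such an $L$. For $q=\Gamma(p)$ we have
$$q\wedge q\;=\;p\wedge p\;+\;2\,p\wedge\omega(p)\wedge v
\quad\in\;\wedge^4V\oplus(\wedge^3V\wedge v).$$
The two components of equation \eqref{eqX} are therefore the two equations \eqref{eqY}.
We have proved:

\begin{theorem}\label{main}
Let $\omega:\wedge^2V\ra V$ be any linear map, and $L$ its graph. The linear isomorphism
$\Gamma:\PP(\wedge^2V)\ra\PP(L)$ identifies the schemes $Y_\omega$ and $X=G(2,W)\cap\PP(L)$.
In particular, a generic linear section $X$ of $G(2,n+3)$ of codimension $n+2$ is
projectively equivalent to the associated $Y_\omega\subset G(2,n+2)$.
\end{theorem}

By moving $v$, we reach all the linear sections of the expected dimension.

\begin{corollary}\label{all}
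Every $X$ of dimension $n$, smooth or not, is projectively equivalent to some $Y_\omega$.
Hence the two families have exactly the same members, up to projective equivalence.
\end{corollary}

\begin{proof}
The lines parametrized by $X$ sweep out a subset of $\PP(W)=\PP^{n+2}$ of dimension at most
$n+1$. Take $[v]$ outside this subset, and any complement $V$ to $\langle v\rangle$. A nonzero
element $c\wedge v$ of $L$ would represent a line of $X$ through $[v]$. So \eqref{transverse}
holds, and Theorem \ref{main} applies. In the other direction, the theorem already identifies
every $Y_\omega$ with a linear section.
\end{proof}

For $n=4$, this says that a smooth fourfold is of K\"uchle type (b3) if and only if it is of
type (b7). For generic $X$, the points $[v]$ to be avoided form a hypersurface of degree $n+1$,
studied in \cite{BCV}; only the obvious bound on its dimension was used here.

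\medskip\noindent {\it Remark}. Our $\omega$ is the same as in \cite{Ma15}. Indeed, let $v^*$ be
the linear form with kernel $V$ such that $v^*(v)=1$. For $u\in V^*$, the form
$u\circ\omega+v^*\wedge u$ takes the value $u(\omega(p)-c)$ on $p+c\wedge v$. So these forms
make up $H$, which is how $\omega$ is defined there. The map $\Gamma$ is the inverse of the
projection, whose formula is the last step of Manivel's proof.

\medskip\noindent {\it Remark}. Manivel observed that changing $v$ gives projective equivalences
between the $Y_\omega$ that need not come from $GL(V)$. They can be read off the graph. For
$w\in V$, let $A(p)=p-\omega(p)\wedge w$, so that
$$\Gamma(p)=A(p)+\omega(p)\wedge(v+w).$$
When $A$ is invertible, $L$ is the graph of $\omega\circ A^{-1}$ with respect to $v+w$. Applying
Theorem \ref{main} twice, we see that $A$ maps $Y_\omega$ onto $Y_{\omega\circ A^{-1}}$.

\begin{thebibliography}{Kuz15}

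\bibitem[BCV]{BCV}
M. Bolognesi, C. Ciliberto, A. Verra, {\it On linear sections of Grassmannians},
arXiv:2610.11925.

\bibitem[DFT]{DFT}
L. De Biase, E. Fatighenti, F. Tanturri, {\it Fano 3-folds from homogeneous vector bundles over
Grassmannians}, arXiv:2009.13382.

\bibitem[Fr26]{Fr26}
A. Frassineti, {\it Prime Fano fourfolds in classical and generalized Grassmannians},
arXiv:2609.09310.

\bibitem[Fu97]{Fu97}
W. Fulton, {\it Young tableaux}, London Math. Soc. Student Texts 35, Cambridge University
Press, 1997.

\bibitem[IIM]{IIM}
D. Inoue, A. Ito, M. Miura, {\it Complete intersection Calabi--Yau manifolds with respect to
homogeneous vector bundles on Grassmannians}, arXiv:1607.07821.

\bibitem[Ku95]{Ku95}
O. K\"uchle, {\it On Fano 4-folds of index 1 and homogeneous vector bundles over Grassmannians},
Math. Z. {\bf 218} (1995), 563--575.

\bibitem[Kuz15]{Kuz15}
A. Kuznetsov, {\it On K\"uchle manifolds with Picard number greater than 1}, arXiv:1501.03299.

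\bibitem[Ma15]{Ma15}
L. Manivel, {\it On Fano manifolds of Picard number one}, arXiv:1502.00475.

\end{thebibliography}

\end{document}
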